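\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the Galois-type Springer theorem]
{A short proof of the Galois-type Springer theorem for hermitian and
generalized quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
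We give a short proof of a theorem of Nokhodkar: an anisotropic hermitian,
skew-hermitian or generalized quadratic form over a central simple algebra with
involution stays anisotropic over any Galois extension whose degree is odd and
coprime to the index. Given an isotropic vector over a cyclic extension of prime
degree, we write down a descent datum that fixes this vector, and a transfer
then yields an isotropic vector over the base field. The same argument covers
all types of forms, singular or not, in every characteristic. It needs no Witt
groups, Morita equivalence, spectral decomposition or regularization. As in the
original proof, the Feit--Thompson theorem leads from cyclic to Galois
extensions.
\end{abstract}

\maketitle

\section{Introduction}

By the Artin--Springer theorem, a quadratic form that is isotropic over an
extension of odd degree is isotropic over the base field \cite{Springer}.
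Whether this persists for forms over a central simple algebra $A$ with
involution is not known in general. Parimala, Sridharan and Suresh \cite{PSS}
proved it for quaternion algebras with involution of the first kind in
characteristic not $2$. They also showed that oddness alone is not enough for
unitary involutions, so one asks that the degree be coprime to $2\ind A$. Black
and Qu\'eguiner-Mathieu \cite{BQM} survey the question and settle several cases
of low degree. In characteristic $2$ one has to consider generalized quadratic
forms as well; for these, the quaternion case is treated in \cite{QMT,Nquat}.

Recently Nokhodkar \cite[Cor.~8.5]{N} answered the question for all Galois
extensions of degree coprime to $2\ind A$. His theorem covers
$(\pm1)$-hermitian forms for involutions of either kind in any characteristic,
and generalized quadratic forms with arbitrary polar form in characteristic
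$2$. The purpose of this note is to give a simpler proof of that theorem in the
same generality (Theorem~\ref{galois}).

The essential case is that of a cyclic extension $L/F$ of prime degree $p$. An
isotropic vector $v$ over $L$ lies in a subspace of rank at most $p$ defined
over $F$, and we never leave this subspace. Exchanging the line of $v$ with a
conjugate line gives a semilinear isometry $T$ with $Tv=v$ (Lemma~\ref{swap}).
Put $C=T^p$. For any $f\in L[X]$, the operators $f(C)$ and $f(C^{-1})$ pull the
form back to the same form. Hence
\[
 S=f(C^{-1})\,f(C)^{-1}\,T^2
\]
is again a semilinear isometry fixing $v$, provided that $f(C^{\pm1})$ are
invertible. A determinant argument supplies an $f$ for which $S^p=1$
(Lemma~\ref{norm} and Proposition~\ref{descent}). The fixed vectors of $S$ then
form a second $F$-structure, and it contains $v$. A dimension count in a
transfer shows that the original $F$-structure is isotropic too
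(Proposition~\ref{transfer}).

Several ideas come from \cite{N}: the reduction to prime degree, the bound $p$
on the rank \cite[Lemma~8.2]{N}, and the plan of correcting a semilinear
isometry by writing its $p$-th power as a norm and dividing the solution by its
adjoint \cite[Lemmas~5.3, 5.4, Prop.~7.4]{N}. The transfer is that of Scharlau
\cite[Ch.~2, \S5]{Sch}, applied to hermitian forms by Bayer-Fluckiger and
Lenstra \cite{BL}; in characteristic $2$ we use the trace, as in
\cite[Prop.~4.4]{N}.

The difference is that \cite{N} descends the anisotropic kernel over $L$, after
cutting it into orthogonal summands on which $C$ generates a field. That route
requires a spectral reduction, an embedding criterion, the centralizer and
Skolem--Noether theorems, and Witt groups. It also requires nonsingular forms,
which are obtained by a deformation over $F((t))$. Here the isotropic vector
itself is descended. A single polynomial $f$ serves on the whole space, and the
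formula for $S$ is valid whether or not $C$ is semisimple or the form is
nonsingular. All the steps just listed therefore drop out. No result of
\cite{N} is used, nor is the Artin--Springer theorem.

\section{Preliminaries and conventions}

Let $F$ be any field, and let $K$ be $F$ or a separable quadratic field
extension of $F$. We fix a central simple $K$-algebra $A$, an involution
$\sigma$ of $A$ with $K^\sigma=F$, and a finitely generated right $A$-module
$V$. A biadditive map $\psi:V\times V\to A$ is \emph{sesquilinear} if
$\psi(xa,yc)=\sigma(a)\psi(x,y)c$ for $a,c\in A$. We then write
$\psi^*(x,y)=\sigma(\psi(y,x))$.

A \emph{form} on $V$ is a pair $\varphi=(q,b)$ of one of the two types below.
In each case $q$ takes values in an $F$-vector space $B$, which comes with an
$F$-linear map $\pi:A\to B$.
\begin{itemize}
\item[(H)] \emph{$\varepsilon$-hermitian forms}, $\varepsilon=\pm1$. Here $b$
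is sesquilinear with $b^*=\varepsilon b$, and $q(x)=b(x,x)$. We put $B=A$ and
$\pi(a)=a+\varepsilon\sigma(a)$.
\item[(Q)] \emph{Generalized quadratic forms}. Here $\car F=2$, $K=F$ and
$\varepsilon=1$. We put $\Alt(A,\sigma)=\{a+\sigma(a):a\in A\}$ and let $\pi$
be the projection onto $B=A/\Alt(A,\sigma)$. The form is given by
$q(x)=\pi(\psi(x,x))$ and $b=\psi+\psi^*$, with $\psi$ sesquilinear.
\end{itemize}
We allow $b$ to be singular in both cases. A vector $x\ne0$ is \emph{isotropic}
if $q(x)=0$, and $\varphi$ is \emph{anisotropic} if it has no such vector. A
subspace is \emph{totally isotropic} if both $q$ and $b$ vanish on it. For
$a,c\in A$ and $\lambda_i\in F$, the definitions give
\begin{gather}
 b(xa,yc)=\sigma(a)b(x,y)c,\qquad b(y,x)=\varepsilon\sigma(b(x,y)),
 \label{sesq}\\
 q\Bigl(\sum_i x_i\lambda_i\Bigr)=\sum_i\lambda_i^2q(x_i)
 +\sum_{i<j}\lambda_i\lambda_j\,\pi(b(x_i,x_j)),\label{quad}\\
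 q(x)=0\ \Longrightarrow\ b(x,x)=0\ \text{ and }\ q(xa)=0.\label{zero}
\end{gather}
These are the only properties we need, so the two types will not be
distinguished again.

A subscript $E$ denotes $-\otimes_FE$, for a field extension $E/F$. The form
$\varphi_E$ is obtained by extending $b$, respectively $\psi$, $E$-bilinearly.
Its components, with values in $B_E$ and $A_E$, are still denoted by $q$ and
$b$, and they satisfy \eqref{sesq}--\eqref{zero} over $E$. Automorphisms of
$E/F$ act on $V_E$, $A_E$ and $B_E$ through the second factor, compatibly with
$q$ and $b$. Following \cite{N}, we call a finite extension $E/F$
\emph{admissible} if $[E:F]$ is coprime to $2\ind A$.

Fix a primitive idempotent $e\in A$ and put
\[
 D=eAe,\qquad P=\sigma(e)Ae.
\]
By Wedderburn's theorem, $D$ is a division algebra and $A$ is a matrix algebra
over $D$. The idempotent $\sigma(e)$ is also primitive, so the right
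$A$-modules $\sigma(e)A$ and $eA$ are simple, hence isomorphic. Thus $P$ is a
right $D$-vector space of dimension one. On the right $D$-vector space $Ve$,
the pairing $b$ takes its values in $P$. In particular, orthogonality to a
given vector of $Ve$ is a single $D$-linear equation on $Ve$.

\begin{lemma}\label{support}
Let $E/F$ be admissible.\\
(a) The degree $[E:F]$ is coprime to $\dim_FD$, and $D_E$ is a division
algebra. Hence $K_E$ is a field and $\ind A_E=\ind A$.\\
(b) If $\varphi_E$ is isotropic, there is a $D$-subspace $W\subseteq Ve$ with
$\dim_DW\le[E:F]$ such that $W_E$ contains an isotropic vector.
\end{lemma}

\begin{proof}
(a) We have $\dim_FD=[K:F](\ind A)^2$. A right ideal of $D_E$ is a vector space
over both $D$ and $E$, so its $F$-dimension is a multiple of
$[E:F]\dim_FD$. It is therefore $0$ or $D_E$.

(b) Let $x\in V_E$ be isotropic. Since $AeA=A$, we have $v=xae\neq0$ for some
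$a\in A$, and $q(v)=0$ by \eqref{zero}. Write $v=\sum v_i\otimes\omega_i$, with
$v_i\in Ve$ and $(\omega_i)$ an $F$-basis of $E$, and take $W=\sum v_iD$.
\end{proof}

Besides elementary algebra we quote two results. The first is \emph{Galois
descent} \cite[Lemma~2.3.8]{GS}: if the group $G$ of a finite Galois extension
$L/F$ acts semilinearly on an $L$-vector space $M$, then
$M^G\otimes_FL\to M$ is bijective. The second is the \emph{Feit--Thompson
theorem} \cite{FT}: finite groups of odd order are solvable.

In Sections~\ref{sec:transfer}--\ref{sec:descent}, $L/F$ is an admissible
cyclic extension of prime degree $p=2m+1$, and $W$ is a $D$-subspace of $Ve$.

\section{Transfer and comparison of $F$-structures}\label{sec:transfer}

We begin with two standard facts.

\begin{lemma}\label{exchange}
Consider a finite-dimensional right $D$-vector space with a biadditive
$P$-valued pairing that satisfies \eqref{sesq} for $a,c\in D$. If the pairing
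vanishes on each of two subspaces $Z$ and $Z'$, and $\dim Z'>\dim Z$, then
$Z'\cap Z^\perp\not\subseteq Z$.
\end{lemma}

\begin{proof}
Write $Z=(Z\cap Z')\oplus Z_1$. Since $Z'$ is orthogonal to $Z\cap Z'$, we have
$Z'\cap Z^\perp=Z'\cap Z_1^\perp$. This space has dimension at least
$\dim Z'-\dim Z_1>\dim(Z\cap Z')$.
\end{proof}

\begin{lemma}\label{basis}
There are an $F$-linear map $s:L\to F$ with $s(1)=1$ and a basis
$\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$ of $\ker s$ such that
$s(\alpha_i\alpha_j)=s(\beta_i\beta_j)=0$ and $s(\alpha_i\beta_j)=\delta_{ij}$.
\end{lemma}

\begin{proof}
Whenever $s(1)=1$, the bilinear form $s(\lambda\mu)$ is nonsingular on
$L=F\perp\ker s$, hence on $\ker s$. If $\car F\ne2$, write $L=F(\theta)$ and
put $s(\theta^i)=0$ for $1\le i\le2m$. The bilinear form vanishes on the span
of $\theta,\dots,\theta^m$, so $\ker s$ is hyperbolic. If $\car F=2$, take
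$s=\Tr_{L/F}$. Then $s(\lambda^2)=s(\lambda)^2$, so $\ker s$ is alternating and
has a symplectic basis.
\end{proof}

\begin{definition}
An \emph{$F$-structure} of $W_L$ is a $D$-subspace $Y\subseteq W_L$ such that
$Y\otimes_FL\to W_L$ is bijective, $q(Y)\subseteq B$ and $b(Y,Y)\subseteq P$.
\end{definition}

For example, $W$ itself is an $F$-structure.

\begin{proposition}\label{transfer}
If some $F$-structure $W'$ of $W_L$ contains an isotropic vector $v$, then $W$
contains an isotropic vector.
\end{proposition}

\begin{proof}
Regard $W_L$ as a $D$-vector space, equipped with
$\tilde q=(\id_B\otimes s)\circ q$ and $\tilde b=(\id_P\otimes s)\circ b$. Let
$Y$ be any $F$-structure. Every $x\in W_L$ has a unique expression
$x=x_0+\sum_{i=1}^m(x_i\alpha_i+y_i\beta_i)$ with $x_0,x_i,y_i\in Y$. In these
coordinates, Lemma~\ref{basis} and \eqref{quad} give
\begin{align*}
 \tilde q(x)&=q(x_0)+\sum_{i=1}^m\pi(b(x_i,y_i)),\\
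 \tilde b(x,x')&=b(x_0,x_0')+\sum_{i=1}^m\bigl(b(x_i,y_i')+b(y_i,x_i')\bigr).
\end{align*}
Let $R_Y=\{y\in Y:b(Y,y)=0\}$ and put
$Z_Y=\bigoplus_{i=1}^m(Y\alpha_i\oplus R_Y\beta_i)$. The two formulas show that
$\tilde q$ and $\tilde b$ vanish on $Z_Y$ and that, with respect to $\tilde b$,
\begin{equation}\label{perp}
 Z_Y^\perp=Y\oplus Z_Y,\qquad \tilde q(y+z)=q(y)\quad(y\in Y,\ z\in Z_Y).
\end{equation}
Moreover, $R_Y\otimes_FL$ is the radical of $b$ on $W_L$, so $\dim_DZ_Y$ does
not depend on $Y$.

Now take $Z=Z_W$ and $Z'=vD\oplus Z_{W'}$. By \eqref{zero} and \eqref{perp},
$\tilde q$ and $\tilde b$ vanish on $Z'$, and $\dim Z'=\dim Z+1$.
Lemma~\ref{exchange} gives a vector $x\in Z'\cap Z^\perp$ outside $Z$. By
\eqref{perp} we have $x=w+z$ with $0\ne w\in W$ and $z\in Z$, and
$q(w)=\tilde q(x)=0$.
\end{proof}

\section{Determinants and polynomial norms}\label{sec:norm}

Let $\rho$ be a generator of $\Gal(L/F)$. An additive map $T:W_L\to W_L$ is
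\emph{$\rho$-semilinear} if $T(xa)=T(x)\rho(a)$ for $a\in D_L$. We let $\rho$
act on the coefficients of polynomials $f\in L[X]$ and put
$Nf=\prod_{i=0}^{p-1}\rho^i(f)\in F[X]$. If $T$ is $\rho$-semilinear and
bijective, then $C=T^p$ is $D_L$-linear and
\begin{equation}\label{commute}
 T\,f(C^{\pm1})=\rho(f)(C^{\pm1})\,T.
\end{equation}

\begin{lemma}\label{norm}
Assume $\dim_DW\le p$. Let $T$ be a $\rho$-semilinear bijection of $W_L$ that
fixes a vector $v\ne0$, and put $C=T^p$. Then there is $f\in L[X]$ with
\[
 (Nf)(C)=C\quad\text{and}\quad(Nf)(C^{-1})=C^{-1}.
\]
\end{lemma}

\begin{proof}
Call a polynomial $g\in F[X]$ \emph{good} if $g(0)\ne0$ and
$Nf\equiv X\pmod g$ for some $f\in L[X]$. Let $\mu$ and $\mu'$ be the minimal
polynomials over $F$ of $C$ and $C^{-1}$. It suffices to show that $\mu\mu'$ is
good.

We first reduce to irreducible factors by the usual lifting of norms. Let $g$
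be good, say $Nf=X+gr$. Choose $t\in F[X]$ with $Xt\equiv-r\pmod g$, and
$\lambda\in L$ with $\Tr_{L/F}(\lambda)=1$. Then
\[
 N\bigl(f\cdot(1+\lambda gt)\bigr)\equiv(X+gr)(1+gt)\equiv X\pmod{g^2}.
\]
So $g^2$ is good, and hence so is every power of $g$. By the Chinese remainder
theorem, a polynomial is good as soon as its irreducible factors are. Replacing
$(T,\rho)$ by $(T^{-1},\rho^{-1})$ exchanges $\mu$ and $\mu'$ and leaves $N$
unchanged. Thus we need only treat a monic irreducible factor $g$ of $\mu$.

Put $k=F[X]/(g)$ and let $\xi\in k^\times$ be the class of $X$. We must show
that $\xi$ is a norm from $k_L=L[X]/(g)$. This is clear if $\xi=1$. It is also
clear if $k_L$ is not a field: since $p$ is prime, $k_L$ is then a product of
$p$ copies of $k$ permuted cyclically by $\rho$, and $\xi$ is the norm of
$(\xi,1,\dots,1)$.

Assume that $\xi\ne1$ and that $k_L$ is a field. The $D_L$-subspace
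$M=\ker g(C)$ is nonzero and $T$-stable. It does not contain $v$, because
$g(1)\ne0$. Hence $0<\dim_{D_L}M<p$, and
$\dim_LM=\dim_{D_L}M\cdot\dim_FD$ is coprime to $p$. View $M$ as a $k_L$-vector
space, with $\xi$ acting as $C$. Its dimension $d$ divides $\dim_LM$, so
$p\nmid d$. By \eqref{commute}, $T$ is semilinear over $k_L$. Its matrix $J$ in
a $k_L$-basis of $M$ therefore satisfies
\[
 J\rho(J)\cdots\rho^{p-1}(J)=\xi I_d .
\]
Thus $\xi^d$ is the norm of $\det J$. As $\xi^p$ is the norm of $\xi$ and
$\gcd(d,p)=1$, it follows that $\xi$ is a norm.
\end{proof}

\section{Semilinear isometries and descent of an isotropic vector}
\label{sec:descent}

A \emph{$\rho$-semilinear isometry} of $W_L$ is a $\rho$-semilinear bijection
$T$ such that $q(Tx)=\rho(q(x))$ and $b(Tx,Ty)=\rho(b(x,y))$ for all $x,y$. The
natural action of $\rho$ on $W_L$ is one. The following lemma rests on the
simplest case of Witt's extension theorem.

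\begin{lemma}\label{swap}
Suppose that $W$ contains no isotropic vector and that $v\in W_L$ is isotropic.
Then there are a generator $\rho$ of $\Gal(L/F)$ and a $\rho$-semilinear
isometry $T$ of $W_L$ with $Tv=v$.
\end{lemma}

\begin{proof}
The Galois conjugates of $v$ are isotropic, and by Galois descent their
$L$-span contains a nonzero vector of $W$. So $q$ does not vanish on this span.
By \eqref{quad}, two of the conjugates are not orthogonal. Hence
$b(v,w)\ne0$ for some conjugate $w=\rho(v)$. By \eqref{zero} we have
$\rho\ne1$, so $\rho$ generates $\Gal(L/F)$.

Both $b(v,w)$ and $b(w,v)$ are nonzero elements of the one-dimensional
$D_L$-space $P_L$, while $b(v,v)=b(w,w)=0$. Thus $x\mapsto(b(v,x),b(w,x))$ maps
$H=vD_L\oplus wD_L$ bijectively onto $P_L^2$, and $W_L=H\oplus H^\perp$. Choose
$c\in D_L^\times$ with $b(v,w)c=b(w,v)$, and define a $D_L$-linear bijection
$\gamma$ by
\[
 \gamma(w)=v,\qquad\gamma(v)=wc,\qquad\gamma|_{H^\perp}=\id .
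\]
The vectors $\gamma(w)$ and $\gamma(v)$ are isotropic, and
$b(\gamma(w),\gamma(v))=b(w,v)$. By \eqref{sesq}--\eqref{zero}, $\gamma$
preserves $b$ and $q$. Take $T=\gamma\circ\rho$.
\end{proof}

\begin{lemma}\label{reverse}
Let $C$ be an $L$-linear bijection of $W_L$ that preserves $q$ and $b$. For all
$f\in L[X]$ and $x,y\in W_L$,
\[
 q\bigl(f(C)x\bigr)=q\bigl(f(C^{-1})x\bigr),\qquad
 b\bigl(f(C)x,f(C)y\bigr)=b\bigl(f(C^{-1})x,f(C^{-1})y\bigr).
\]
\end{lemma}

\begin{proof}
Write $f=\sum\lambda_iX^i$. Since all powers of $C$ are isometries,
\[
 q(C^ix)=q(C^{-i}x),\qquad b(C^ix,C^jy)=b(C^{-j}x,C^{-i}y).
\]
For the claim on $b$, multiply the second equality by $\lambda_i\lambda_j$ and
sum over $i,j$. For the claim on $q$, expand both sides by \eqref{quad},
listing the terms of $f(C^{-1})x$ in reverse order. The two expansions agree
term by term.
\end{proof}

\begin{proposition}\label{descent}
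Assume $\dim_DW\le p$, and let $\rho$ generate $\Gal(L/F)$. If a
$\rho$-semilinear isometry $T$ of $W_L$ fixes a vector $v\neq0$, then $v$ lies
in an $F$-structure of $W_L$.
\end{proposition}

\begin{proof}
Put $C=T^p$ and take $f$ from Lemma~\ref{norm}. Since $f$ divides $Nf$, the
operators $f(C)$ and $f(C^{-1})$ are invertible. By Lemma~\ref{reverse},
\[
 U=f(C^{-1})f(C)^{-1}
\]
is a $D_L$-linear bijection preserving $q$ and $b$. It fixes $v$, because
$Cv=v$. Hence $S=UT^2$ is a $\rho^2$-semilinear isometry fixing $v$. As $p$ is
odd, $\rho^2$ generates $\Gal(L/F)$, and \eqref{commute} gives
\[
 S^p=\Bigl(\,\prod_{i=0}^{p-1}T^{2i}UT^{-2i}\Bigr)T^{2p}
 =(Nf)(C^{-1})\cdot(Nf)(C)^{-1}\cdot C^2=C^{-1}C^{-1}C^2=1 .
\]
So $S$ defines a semilinear action of $\Gal(L/F)$ on $W_L$. Its fixed vectors
form a $D$-subspace $W'$ containing $v$, and $W'\otimes_FL\to W_L$ is bijective
by Galois descent. The values of $q$ and $b$ on $W'$ are fixed by $\rho^2$, so
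they lie in $B$ and $P$.
\end{proof}

\section{The main result}

\begin{theorem}\label{galois}
Let $\varphi$ be an anisotropic form over $(A,\sigma)$ of type \textup{(H)} or
\textup{(Q)}. If $E/F$ is a finite Galois extension of odd degree coprime to
$\ind A$, then $\varphi_E$ is anisotropic.
\end{theorem}

\begin{proof}
First let $E=L$ have prime degree $p$, and suppose that $\varphi_L$ is
isotropic. Lemma~\ref{support}(b) gives a $D$-subspace $W\subseteq Ve$ with
$\dim_DW\le p$ and an isotropic vector $v\in W_L$. By Lemma~\ref{swap} and
Proposition~\ref{descent}, $v$ lies in an $F$-structure of $W_L$. By
Proposition~\ref{transfer}, $W$ contains an isotropic vector, a contradiction.

In general, $\Gal(E/F)$ is solvable by the Feit--Thompson theorem. So there is
a tower $F=F_0\subset\dots\subset F_n=E$ in which each step is cyclic of prime
degree. By Lemma~\ref{support}(a), $A_{F_i}$ is central simple over the field
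$K_{F_i}$ and has the same index as $A$. Thus $F_{i+1}/F_i$ is admissible for
$A_{F_i}$, and the case of prime degree applies to each step in turn.
\end{proof}

We also recover the statement on Witt indices in \cite[Thm.~8.4]{N}. When $A$
is a division algebra, let $i(\varphi)$ denote the largest dimension of a
totally isotropic subspace of $V$.

\begin{corollary}
If $A$ is a division algebra and $E/F$ is as in Theorem~\ref{galois}, then
$i(\varphi_E)=i(\varphi)$ for every form $\varphi$.
\end{corollary}

\begin{proof}
Let $Z$ be totally isotropic of dimension $i(\varphi)$, and write
$Z^\perp=Z\oplus Y$. By maximality, $\varphi$ is anisotropic on $Y$. By
Theorem~\ref{galois}, $\varphi_E$ is anisotropic on $Y_E$. Hence every
isotropic vector of $(Z_E)^\perp=Z_E\oplus Y_E$ lies in $Z_E$.
Lemma~\ref{exchange}, applied over $E$, now excludes a totally isotropic
subspace of $V_E$ of larger dimension than $Z_E$.
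\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
E.~Bayer-Fluckiger and H.~W. Lenstra, Jr., \emph{Forms in odd degree extensions
and self-dual normal bases}, Amer. J. Math. \textbf{112} (1990), 359--373.

\bibitem{BQM}
J.~Black and A.~Qu\'eguiner-Mathieu, \emph{Involutions, odd degree extensions
and generic splitting}, Enseign. Math. (2) \textbf{60} (2014), 377--395.

\bibitem{FT}
W.~Feit and J.~G. Thompson, \emph{Solvability of groups of odd order}, Pacific
J. Math. \textbf{13} (1963), 775--1029.

\bibitem{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology},
Cambridge Stud. Adv. Math. 101, Cambridge University Press, 2006.

\bibitem{Nquat}
A.-H. Nokhodkar, \emph{An elementary proof of the Artin--Springer theorem for
generalized quadratic forms over quaternion algebras}, arXiv:2610.05120 (2026).

\bibitem{N}
A.-H. Nokhodkar, \emph{A Galois-type Springer theorem for hermitian and
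generalized quadratic forms}, arXiv:2611.06177 (2026).

\bibitem{PSS}
R.~Parimala, R.~Sridharan and V.~Suresh, \emph{Hermitian analogue of a theorem
of Springer}, J. Algebra \textbf{243} (2001), 780--789.

\bibitem{QMT}
A.~Qu\'eguiner-Mathieu and J.-P. Tignol, \emph{A new proof of the
Artin--Springer theorem in Schur index $2$}, arXiv:2504.16514 (2025).

\bibitem{Sch}
W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss. 270,
Springer-Verlag, Berlin, 1985.

\bibitem{Springer}
T.~A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero}, C. R. Acad.
Sci. Paris \textbf{234} (1952), 1517--1519.

\end{thebibliography}

\end{document}
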